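\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\title{Equivalence between formulations of cosmological perturbation theory
to all orders: convergence in the comoving gauge and divergence in the
Poisson gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 1+3 covariant and the gauge invariant formulations of cosmological
perturbation theory are usually compared at first or second order. We compare
them at every order, on all scales, and with vorticity and magnetic fields,
around a flat FLRW universe with periodic boundary conditions. In the comoving
gauge each set of variables determines the other, up to two homogeneous modes.
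One set of series converges exactly when the other does, and both converge for
every analytic family of space-times. The Poisson gauge is equivalent to them
order by order, but not after summation. Its coefficients grow at most like
$C^nn!$, and this rate is attained. We exhibit exact Einstein--Maxwell--dust
solutions whose covariant magnetic gradient is identically zero, while the
Poisson gauge series for the magnetic energy and for the Bardeen potential have
zero radius of convergence.

\medskip
\noindent\textit{Key words:} primordial magnetic fields --- cosmological
perturbation theory
\end{abstract}

\section{Introduction}

To trace the magnetic fields of galaxies and clusters back to a primordial
seed, one must follow the seed through an inhomogeneous universe. Two versions
of perturbation theory serve this purpose. The 1+3 covariant formalism uses
quantities measured by observers moving with the fluid \citep{EB,TB}. The gauge
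invariant formalism expands the metric about a background and removes the
dependence on the choice of gauge \citep{Bardeen,BMMS}. Since the magnetic
energy and the Lorentz force are quadratic in the field, the relation between
the two is needed beyond linear order.

The linear relation is due to \citet{BDE}; see also \citet{MM}.
\citet{HCa} showed that, at linear order, the covariant gradient of the magnetic
energy is the gradient of a comoving gauge invariant, and they outlined the
second order problem (see also \citealt{HCb}, and \citealt{Bravo} for the first
order dynamo equation). For the curvature perturbation the comparison was taken
to second order by \citet{LV}, and to any order on large scales by
\citet{Enqvist}. Gauge invariants of arbitrary order have been constructed by
\citet{Nakamura}, subject to two conjectures, and by \citet{Brunetti}. The fully
nonlinear equations of \citet{HN} and \citet{Gong} treat the comoving and the
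Poisson (zero-shear) gauges alike, because each is fixed at every order. We know
of no work which decides whether these series of invariants converge.

Our aim is to prove the equivalence at all orders and in both directions, and to
find out when it survives summation. The answer depends on the gauge. In
\S\,\ref{gauge} we define the invariants at arbitrary order. In \S\,\ref{com} we
prove the equivalence in the comoving gauge, including convergence
(Result~\ref{r1}). In \S\,\ref{poi} we bound the Poisson gauge series by
$C^nn!$ (Result~\ref{r2}). In \S\,\ref{mag} we show that a weakly magnetized
exact solution attains this rate (Result~\ref{r3}), and that divergence is
typical among metrics (Result~\ref{r4}). The scope of these results is discussed
in \S\,\ref{disc}.

\section{The gauge problem at arbitrary order}\label{gauge}

The background is $I\times\mathbb T^3$, where $I$ is a compact interval and
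$\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with metric
$a^2(\tau)(-d\tau^2+\delta_{ij}dx^idx^j)$. The scale factor is positive and
analytic, and $H=a'/a$ has no zeros. Brackets $\av{\cdot}$ denote the mean over
$\mathbb T^3$. We put $\partial^i=\partial_i$, and $\nabla^{-2}$ is the inverse
of the flat Laplacian on nonzero Fourier modes, extended by zero on constants.

A \emph{family} consists of a metric $g$, a unit timelike vector $u$, a Maxwell
tensor $F$ and possibly some scalars $f$. Each is a formal series
$Q=\sum_n\lambda^nQ_n$ with smooth coefficients, so that the $n$th perturbation
of \citet{BMMS} is $n!\,Q_n$. At $\lambda=0$ the metric is the background one,
$u=a^{-1}\partial_\tau$, $F=0$ and $f=f_0(\tau)$. The averaged magnetic energy
of \citet{HCa}, whose background value is not zero, is a scalar of this kind. No
field equations are assumed before \S\,\ref{mag}. We write
\begin{equation}
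g_{00}=-a^2(1+2\psi),\qquad g_{0i}=a^2\omega_i,\qquad
g_{ij}=\gamma_{ij}=a^2\left[(1-2\phi)\delta_{ij}+\chi_{ij}\right],
\end{equation}
with $\chi_{ij}$ trace-free. We say that a series \emph{converges} if it is the
Taylor series of a function holomorphic in $(\lambda,\tau,x)$ on a complex
neighbourhood of $\{0\}\times I\times\mathbb T^3$. A family is \emph{analytic}
if all its fields converge.

A gauge transformation is the pull-back by
$(\tau,x)\mapsto(\tau+\alpha,x+\xi)$, where $\alpha$ and $\xi^i$ are series
without constant term. At order $n$ it acts by
\begin{equation}\label{lin}
\begin{aligned}
\omega_i&\to\omega_i+\xi_i'-\partial_i\alpha+\cdots,&
\chi_{ij}&\to\chi_{ij}+\partial_i\xi_j+\partial_j\xi_i
   -\tfrac23\delta_{ij}\partial^k\xi_k+\cdots,\\
u_i&\to u_i-a\,\partial_i\alpha+\cdots,&
\phi&\to\phi-H\alpha-\tfrac13\partial^k\xi_k+\cdots,
\end{aligned}
\end{equation}
where the displayed terms have order $n$ and the dots involve only lower orders.
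We always impose
\begin{equation}\label{common}
\partial^j\chi_{ij}=0,\qquad \av{\phi}=0,\qquad \av{\omega_i}=0 .
\end{equation}
The last two conditions fix the labelling of the slices and the motion of the
spatial origin. The slices themselves are fixed by one of
\begin{equation}\label{slices}
\partial^iu_i=0\quad\text{(comoving gauge)},\qquad
\partial^i\omega_i=0\quad\text{(Poisson gauge)}.
\end{equation}
The first does not require $u$ to be orthogonal to the slices, so it allows
vorticity. The second is the condition of \citet{Bert}.

Let $(L\xi)_i=\nabla^2\xi_i+\frac13\partial_i\partial^k\xi_k$. This operator is
invertible on fields of zero mean. By \eqref{lin}, the conditions \eqref{common}
at order $n$ prescribe $L\xi_n$, $H\av{\alpha_n}$ and $\av{\xi_n}'$. The
condition \eqref{slices} prescribes $\nabla^2\alpha_n$ in the comoving gauge and
$\nabla^2\alpha_n-\partial^k\xi'_{n,k}$ in the Poisson gauge. The sources of the
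elliptic equations are divergences, so they have zero mean. By induction there
is exactly one solution with $\av{\xi}(\tau_0)=0$, for a fixed $\tau_0\in I$.
We adopt this normalization. Any other solution differs from it by a constant
translation $x\mapsto x+c(\lambda)$, which is a symmetry of the background.

Up to such a translation, therefore, the transformed fields do not depend on the
initial gauge. They are the \emph{comoving invariants} and the \emph{Poisson
invariants}, and each set determines the other order by order. In the Poisson
gauge we write $\Phi$ for $\phi$; it extends the Bardeen potential to all
orders. The same induction applies to families with several parameters, graded
by total degree, and also modulo the square of one parameter.

To study convergence we use the Banach algebras $\cA^s$, $s=0,1,2$, of functions
on $\mathbb T^3$ with norm
\begin{equation}
\|f\|=\sum_{k\in\mathbb Z^3}(1+|k|)^se^{\varrho|k|}|\hat f(k)| ,
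\end{equation}
where $\varrho>0$ is small. A Fourier multiplier of order $m$ maps $\cA^s$
boundedly to $\cA^{s-m}$. If $Q$ converges, then $Q(\lambda,\tau+\alpha,x+\xi)$
is a holomorphic $\cA^1$-valued function of $(\lambda,\tau)$ and of small
$\alpha,\xi\in\cA^1$. This follows from its Taylor series in $(\alpha,\xi)$ and
Cauchy's estimates.

We shall repeatedly meet equations of the form
\begin{equation}\label{fix}
Z=G(\lambda,\tau,Z),\qquad G(0,\tau,0)=0,\qquad D_ZG(0,\tau,0)=0 .
\end{equation}
Such an equation has a unique formal solution without constant term, and $Z_n$
depends only on $G$ through order $\lambda^n$. If $G$ is holomorphic on a Banach
space, the implicit function theorem and the compactness of $I$ show that this
solution is holomorphic near $\{0\}\times I$.

\section{Covariant and gauge invariant variables at all orders}\label{com}

With $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, the expansion, shear, vorticity and
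acceleration are defined by
\begin{equation}\label{kin}
\nabla_\mu u_\nu=\tfrac13\Theta h_{\mu\nu}+\sigma_{\mu\nu}+\varpi_{\mu\nu}
-u_\mu A_\nu .
\end{equation}
The other 1+3 variables are the electric and magnetic parts of the Weyl tensor,
the parts $\mu,P,q_\mu,\pi_{\mu\nu}$ of the Einstein tensor relative to $u$, the
electromagnetic fields $E_\mu,B_\mu$, and the scalars $f$. Let $\cC$ be the list
of all these variables, given by their lower spatial components in the comoving
gauge, together with the two homogeneous modes $\av{u_i}$ and $\av{\chi_{ij}}$.
Some homogeneous data are unavoidable: a constant $\chi_{ij}$, for instance,
changes only the shape of the torus.

By their definitions, the comoving invariants determine $\cC$ order by order,
and $\cC$ converges if they do. For the converse we recover in turn the
velocity, the spatial metric, and the lapse and shift. Each step is an equation
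of the form \eqref{fix}, so it proves the formal and the convergent statements
together.

\emph{Velocity.} The antisymmetric spatial part of \eqref{kin} is
$\partial_{[i}u_{j]}=\varpi_{ij}-u_{[i}A_{j]}$. Taking its divergence and using
$\partial^iu_i=0$, we get
\begin{equation}\label{vel}
u_j=\av{u_j}+2\nabla^{-2}\partial^i\left(\varpi_{ij}-u_{[i}A_{j]}\right).
\end{equation}
Since $\av{u_j}$, $\varpi_{ij}$ and $A_j$ are $O(\lambda)$, this has the form
\eqref{fix} in $\cA^1$.

\emph{Spatial metric.} The vectors $e_i=\partial_i+u_iu$ form a basis of the
rest space of $u$, with scalar products $h_{ij}=\gamma_{ij}+u_iu_j$. A projected
tensor has the same components on the $e_i$ as on the $\partial_i$. Hence $\cC$
and $h_{ij}$ give the whole Riemann tensor in the frame $(u,e_i)$. Because
$\partial_i=e_i-u_iu$, the components $R_{ijkl}$ are algebraic functions of
$\cC$, $u_i$ and $\gamma_{ij}$.

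Let $K_{ij}$ be the extrinsic curvature of the slices, positive for expansion,
and let $\bar\nabla$ be the connection of $\gamma$. Splitting $u$ into its
normal and tangential parts in \eqref{kin} gives
\begin{equation}\label{K}
\left(1+\gamma^{kl}u_ku_l\right)^{1/2}K_{ij}
=\tfrac13\Theta h_{ij}+\sigma_{ij}-u_{(i}A_{j)}-\bar\nabla_{(i}u_{j)} .
\end{equation}
The Gauss equation
\begin{equation}\label{gauss}
\mathrm{Ric}(\gamma)_{ij}
=\gamma^{kl}\left(R_{kilj}-K_{kl}K_{ij}+K_{ik}K_{jl}\right)
\end{equation}
is then an equation for $\gamma$ alone, without time derivatives. When $\cC$
takes its background values, the right side equals
$(\frac23\mu_0-\frac29\Theta_0^2)\gamma_{ij}$ for every $\gamma$. This vanishes,
because $\mu_0=\Theta_0^2/3$ in a flat background. The right side is therefore
$O(\lambda)$, and it contains at most first derivatives of $\gamma$.

For transverse $\chi_{ij}$, the linear part of the left side is
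\begin{equation}
\partial_i\partial_j\phi+\delta_{ij}\nabla^2\phi-\tfrac12\nabla^2\chi_{ij}.
\end{equation}
On pairs $(\phi,\chi)$ of zero mean this operator has the left inverse
$S\mapsto(\frac14\nabla^{-2}S_{kk},\,-2\nabla^{-2}S^{TT})$, where $TT$ denotes
the transverse trace-free projection. The left inverse is bounded from $\cA^0$
to $\cA^2$. Applying it to \eqref{gauss} gives an equation of the form
\eqref{fix} for $(\phi,\chi-\av{\chi})\in\cA^2$. Thus $\gamma_{ij}$ is
determined, and \eqref{K} gives $K_{ij}$.

\emph{Lapse and shift.} The lapse $N$ and the shift $b^i$ obey the linear system
\begin{equation}\label{adm}
2NK_{ij}+(\mathcal L_b\gamma)_{ij}=\gamma_{ij}',\qquad
\av{\gamma_{ij}b^j}=0,
\end{equation}
whose coefficients and source are now known. At $\lambda=0$ the operator is
\begin{equation}
(N,b)\mapsto\left(2aHN\delta_{ij}+a^2(\partial_ib_j+\partial_jb_i),\;
a^2\av{b_i}\right).
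\end{equation}
It has a bounded left inverse with values in $\cA^0\times\cA^1$. Indeed, the
divergence of the trace-free part gives $Lb$, the second entry gives $\av b$,
and the trace then gives $N$ because $H\ne0$. So $(N-a,b)$ solves an equation of
the form \eqref{fix}. The metric is now known. The normalization of $u$ gives
$u_0$, and $E_i,B_i$ give $F$. This completes the converse.

We next relate scalars to the projected gradients
$D_\mu f=h_\mu{}^\nu\partial_\nu f$ of \citet{EB}. With
$\dot f=u^\mu\partial_\mu f$ we have $D_if=\partial_if+u_i\dot f$, that is,
\begin{equation}\label{grad}
(D_if)_n=\partial_if_n+\sum_{k=1}^n(u_i)_k\,(\dot f)_{n-k},
\end{equation}
where $f_n$ is the comoving invariant and $u_i$ is given by \eqref{vel}. For
$f=B^2$, $n=1$ and a potential flow, this is the relation of \citet{HCa}. The
factors $(\dot f)_{n-k}$ have order lower than $n$, so the divergence of
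\eqref{grad} determines $f_n-\av{f_n}$ recursively. In the order by order
statement, each scalar in $\cC$ can therefore be replaced by its projected
gradient and its mean.

By \eqref{vel}, $u_i$ vanishes through order $n$ exactly when $\varpi_{ij}$ and
$\av{u_i}$ do. In that case $D_if$ is a pure gradient through order $n$. If
$f_0'$ has no zeros, the condition is also necessary. Otherwise the first
nonzero $(u_i)_k$ would be both a gradient and divergence-free on the torus,
which is impossible.

It remains to show that the comoving gauge exists beyond perturbation theory.
Take an analytic family and pull it back by $(\tau+\alpha,x+\xi)$, for the
moment with $\av{\xi}=0$ at all times. The new $\gamma_{ij}$ and $u_i$ contain
one spatial derivative of $(\alpha,\xi)$ and \emph{no time derivative}. All the
gauge conditions except $\av{\omega_i}=0$ can thus be written, slice by slice,
as
\begin{equation}\label{inst}
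\xi_i=\xi_i-(L^{-1})_i{}^k\partial^j\chi_{kj},\qquad
\alpha=\alpha+H^{-1}\av{\phi}+a^{-1}\nabla^{-2}\partial^iu_i .
\end{equation}
By \eqref{lin} this has the form \eqref{fix} in $\cA^1$, so its solution
converges. We then compose with a translation $x\mapsto x+c(\tau)$. This only
translates $\gamma_{ij}$ and $u_i$, while it adds $\gamma_{ij}c'^j$ to $g_{0i}$.
The last condition is met by taking
\begin{equation}\label{drift}
\av{\gamma_{ij}}\,c'^j=-\av{g_{0i}},\qquad c(\tau_0)=0 .
\end{equation}
For small real $\lambda$ the resulting map is real and close to the identity in
$C^1$, so it is a diffeomorphism onto its image. By uniqueness, its Taylor
series is the formal transformation of \S\,\ref{gauge}. We have proved the
following.

\begin{result}\label{r1}
For every family and every $n$, the covariant data $\cC$ through order $n$ and
the comoving invariants through order $n$ determine each other. The first set of
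series converges if and only if the second does. If the family is analytic in
some gauge, both converge, and their sums are the exact fields in an exact
comoving gauge.
\end{result}

\section{Passing to the Poisson gauge}\label{poi}

The Poisson condition involves $g_{0i}$, which does contain time derivatives of
the gauge transformation. This changes the problem. Take an analytic family and
put $\vartheta=\alpha-\av{\alpha}$. As in \eqref{inst}, we solve
$\partial^j\chi_{ij}=0$ and $\av{\phi}=0$ for $\av{\alpha}$ and for $\xi$ of
zero mean, now as holomorphic functions of $(\lambda,\tau,\vartheta)$. By
\eqref{lin}, these functions and their derivatives in $\vartheta$ vanish at
$\lambda=\vartheta=0$.

Define $c'$ by \eqref{drift}. The field
$\tilde\omega_i=a^{-2}(g_{0i}+\gamma_{ij}c'^j)$ is the final $\omega_i$ up to
translation. It is affine in $(\alpha',\xi')$, hence affine in $\vartheta'$, and
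its linear part at $\lambda=0$ is $-\partial_i\vartheta$. The Poisson condition
$\vartheta=\vartheta+\nabla^{-2}\partial^i\tilde\omega_i$ therefore reads
\begin{equation}\label{sing}
\vartheta=U(\lambda,\tau,\vartheta)+V(\lambda,\tau,\vartheta)\,\vartheta' .
\end{equation}
Here $U$ takes values in $\cA^1$, and $V$ in the bounded operators on $\cA^1$
(restricted to zero mean). Both are holomorphic, and $U$, $D_\vartheta U$ and
$V$ vanish at $\lambda=\vartheta=0$. Equation \eqref{sing} is a singular
perturbation problem: its only time derivative has a coefficient which vanishes
in the background.

We estimate its formal solution with Nagumo norms, as \citet{CRSS} do for
ordinary differential equations. Let $\Omega$ be a small convex complex
neighbourhood of $I$, and let $d(\tau)\le1$ be the distance to its boundary. Put
$|f|_m=\sup_\Omega d(\tau)^m\|f(\tau)\|$. Cauchy's estimate on circles of radius
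$d/m$ gives
\begin{equation}
|f'|_m\le e\,m\,|f|_{m-1},\qquad m\ge1 .
\end{equation}
With $t_n=|\vartheta_n|_{n-1}/(n-1)!$, this says that
$|\vartheta_m'|_m\le e\,m!\,t_m$.

Expand $U=\sum\lambda^jU_{jl}$ and $V=\sum\lambda^jV_{jl}$, where $U_{jl}$ and
$V_{jl}$ are $l$-linear in $\vartheta$. Their norms are at most $M^{j+l+1}$ on
$\Omega$, for some $M$. The terms $U_{00}$, $U_{01}$ and $V_{00}$ are absent. A
contribution to $\vartheta_n$ contains factors
$\vartheta_{n_1},\dots,\vartheta_{n_l}$, and one more factor $\vartheta_m'$ if
it comes from $V$. Give these factors the weights $n_i-1$ and $m$. The weights
add up to $n-j-l\le n-1$, so the product of their factorials is at most
$(n-1)!$. By induction, $t_n$ is bounded by the $n$th coefficient of the
solution of
\begin{equation}
t=\sum_{(j,l)\ne(0,0),(0,1)}M^{j+l+1}\lambda^jt^l
+e\,t\sum_{(j,l)\ne(0,0)}M^{j+l+1}\lambda^jt^l .
\end{equation}
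This scalar equation has the form \eqref{fix}, so $t_n$ grows at most
geometrically. Hence $\|\vartheta_n\|\le C^{n+1}n!$ on a smaller neighbourhood
of $I$.

Bounds of this form are preserved by integration in $\tau$, and by
differentiation in $\tau$ after shrinking the neighbourhood. They are preserved
by substitution into holomorphic maps, since $\prod n_i!\le(\sum n_i)!$. The
translation by $c$ is such a map once $\varrho$ is halved. The bound therefore
holds, with a larger $C$, for the complete transformation $(\alpha,\xi)$, for
its time derivative, and for every Poisson invariant.

Now truncate $(\alpha,\xi)$ after order $m$. On the disc
$|\lambda|\le1/(2Cm)$ the truncation and its time derivative have norm at most
$C/m$, because $n!\le m^{n-1}$ for $1\le n\le m$. For large $m$, the error in
the gauge conditions is then holomorphic on this disc and bounded independently
of $m$. It vanishes through order $m$, so by the Schwarz lemma it is
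$O((2Cm|\lambda|)^{m+1})$. Choosing $m=\lfloor1/(2eC|\lambda|)\rfloor$, we
obtain the following.

\begin{result}\label{r2}
For an analytic family there is a constant $C$ such that the Poisson invariants
satisfy $|Q_n|\le C^{n+1}n!$ on $I\times\mathbb T^3$. For small $\lambda$, a
truncation of the gauge transformation satisfies the Poisson conditions with
error $O(e^{-1/(2eC|\lambda|)})$.
\end{result}

\section{A weakly magnetized exact universe}\label{mag}

We now show that the factorial cannot be removed. We need two tools, the first
of which is the Poisson gauge for a plane wave. Write $z=x^3$ and
$d\ell^2=(dx^1)^2+(dx^2)^2$, and consider
\begin{equation}\label{plane}
ds^2=-N^2d\eta^2+Y^2d\ell^2+X^2dz^2,\qquad
X^2=X_0^2\,(1+2\delta\,r\cos z)+O(\delta^2).
\end{equation}
The functions $N,Y,X_0,r$ depend on $\eta$ and on a second parameter, and
$N=Y=X_0=a(\eta)$ when that parameter vanishes. We substitute
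\begin{equation}
\eta=T+\delta\,\hat\alpha(T)\cos z,\qquad z\to z+\delta\,\beta(T)\sin z ,
\end{equation}
where $T(\tau)$ solves $X_0^2(T)+2Y^2(T)=3a^2(\tau)$. Since $H\ne0$, $T$ is
analytic in the second parameter. Modulo $\delta^2$ we have $\av{\phi}=0$, and
the terms linear in $\delta$ are
\begin{equation}
\begin{aligned}
g_{\tau z}&:\quad \frac{dT}{d\tau}\left(N^2\hat\alpha+X_0^2\beta'\right)\sin z,\\
g_{zz}-g_{11}&:\quad
\left[(X_0^2-Y^2)'\hat\alpha+2X_0^2(r+\beta)\right]\cos z .
\end{aligned}
\end{equation}
The remaining Poisson conditions hold when both vanish, that is, when
\begin{equation}\label{ode}
\beta-p\,\beta'=-r,\qquad \hat\alpha=-\frac{X_0^2}{N^2}\beta',\qquad
p=\frac{(X_0^2-Y^2)'}{2N^2}.
\end{equation}
As $p$ vanishes in the background, \eqref{ode} has a unique formal solution. By
the uniqueness proved in \S\,\ref{gauge}, it gives the Poisson gauge modulo
$\delta^2$. Using $a^2(1-2\Phi)=g_{11}+\frac13(g_{zz}-g_{11})$, we find for
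$\Phi$ and for any scalar $f(\eta)$
\begin{equation}\label{obs}
\partial_\delta\Phi\big|_{\delta=0}=-\frac{(Y^2)'\,\hat\alpha}{2a^2(\tau)}\cos z,
\qquad
\partial_\delta f\big|_{\delta=0}=f'\hat\alpha\cos z,
\end{equation}
with the functions of $\eta$ evaluated at $T$.

The second tool shows that the terms nonlinear in $\delta$ cannot cancel a
divergence of the linear term, except on a null set of amplitudes. The idea goes
back to \citet{Lelong} and was used for normal forms by \citet{PM}.

\begin{quote}
$(*)$ Let $P_n$ be real polynomials on $\mathbb R^m$ of degree $O(n)$, with $n$
in an infinite set. Suppose that $P_n$ has a coefficient of modulus at least
$c_n>0$. Then $\limsup_n(|P_n(s)|/c_n)^{1/n}>0$ for almost every $s$.
\end{quote}

To prove it we use the Remez inequality of \citet{BG}: if $P$ has degree at most
$d$ and $E$ is a subset of positive measure of a cube $J\subset\mathbb R^m$,
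then $\sup_J|P|\le(4m|J|/|E|)^d\sup_E|P|$. The coefficients of $P$ are at most
$C_J^d\sup_J|P|$, by the Bernstein and Cauchy estimates. If $(*)$ failed,
Egorov's theorem would give a bounded set $E$ of positive measure with
$\sup_E|P_n|\le\epsilon_n^nc_n$ and $\epsilon_n\to0$. Then
$c_n\le(C\epsilon_n)^nc_n$ for a fixed $C$, which is false for large $n$.

We can now introduce the space-time. Take $I\subset(0,\infty)$, units
$8\pi G=1$, and in \eqref{plane}
\begin{equation}\label{sol}
\begin{gathered}
N=Y=\eta^2+\lambda^2,\qquad
X=\frac{\eta^4+6\lambda^2\eta^2-3\lambda^4+(\lambda+\delta\cos z)\,\eta}
{\eta^2+\lambda^2},\\
u=Y^{-1}\partial_\eta,\qquad F=2\sqrt2\,\lambda\,dx^1\wedge dx^2 .
\end{gathered}
\end{equation}
For $\delta=0$ this is an axisymmetric magnetic universe of the kind studied by
\citet{Thorne}. For $\delta\ne0$ it is a magnetized metric of the Datt--Ruban
type (see \citealt{Kras}). We claim no novelty for it, and we check the field
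equations directly.

Both $F$ and its dual are closed, the electric field vanishes, and
$B^2=8\lambda^2/Y^4$. With dots denoting derivatives in the proper time
$dt=Yd\eta$, the Einstein equations for dust and this field are
\begin{equation}
2\frac{\ddot Y}{Y}+\frac{\dot Y^2}{Y^2}=\frac{B^2}{2},\qquad
\frac{\ddot X}{X}+\frac{\ddot Y}{Y}+\frac{\dot X\dot Y}{XY}=-\frac{B^2}{2},\qquad
\mu_{\rm dust}=\frac{\dot Y^2}{Y^2}+2\frac{\dot X\dot Y}{XY}-\frac{B^2}{2}.
\end{equation}
The first two become $2YY''-Y'^2=4\lambda^2$ and
$Y^2X''=(2\eta^2-6\lambda^2)X$. The first is satisfied by $Y$. The second is
linear, and it is satisfied by $\eta/Y$ and by
$Y+4\lambda^2-8\lambda^4/Y=(\eta^4+6\lambda^2\eta^2-3\lambda^4)/Y$, hence by
$X$. The third defines the density, which is close to $12/\eta^6>0$ for small
$\lambda$ and $\delta$.

Setting $\delta=s\lambda$, we get for each real $s$ an analytic family of exact
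solutions about the Einstein--de Sitter background $a=\tau^2$. By
Result~\ref{r1} its covariant and comoving series converge. Moreover $B^2$
depends only on $\eta$, and $u$ is normal to the slices of constant $\eta$. Thus
$D_\mu B^2=0$ identically, in every gauge.

To solve \eqref{ode}, put $y=1/\eta$. Let $\cR_k$ be the set of series in
$\lambda$ whose $n$th coefficient is a polynomial in $y$ of degree at most
$3n+k$. Then $\cR_k\cR_l\subset\cR_{k+l}$, and $\partial_\eta=-y^2\partial_y$
maps $\cR_k$ to $\cR_{k+1}$. From \eqref{sol},
\begin{equation}
\frac{Y}{\eta^2}=1+\lambda^2y^2,\qquad
\frac{X_0}{\eta^2}=\frac{1+\lambda y^3+6\lambda^2y^2-3\lambda^4y^4}
{1+\lambda^2y^2}.
\end{equation}
These two series and their inverses lie in $\cR_0$. Also $r=\eta/(YX_0)$ and
$X_0^2-Y^2=2\lambda\eta+O(\lambda^2)$. It follows that
\begin{equation}
r=y^3+O(\lambda)\in\cR_3,\qquad p=\lambda y^4+O(\lambda^2)\in\cR_1 .
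\end{equation}
Equation \eqref{ode} becomes the recursion
\begin{equation}
\beta_0=-y^3,\qquad \beta_n=-r_n+\sum_{j=1}^np_j\,\beta_{n-j}' .
\end{equation}
Suppose that $\deg\beta_m\le5m+3$ for $m<n$. The $j$th term of the sum then has
degree at most $5n+5-2j$, and $\deg r_n\le3n+3$. So $\deg\beta_n\le5n+3$, and
only $j=1$ reaches this degree. Each step multiplies the top coefficient by
$-(5n-2)$. Differentiating once more gives
\begin{equation}\label{top}
\hat\alpha_n=(-1)^{n+1}\,\Pi_n\,y^{5n+4}+\text{lower powers},\qquad
\Pi_n=\prod_{j=0}^n(5j+3)\ge(n+1)! .
\end{equation}

The equation for $T$ shows that $T/\tau$ is a power series in $\lambda/\tau^3$
and $\lambda^2/\tau^2$ with constant term $1$. It thus lies in $\cR_0$, now with
$y=1/\tau$. Substituting $\eta=T$, or multiplying by an element of $\cR_0$ with
constant term $1$, raises the degree by at most $3$ for each additional power of
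$\lambda$. Since $3<5$, neither operation changes the top terms in \eqref{top}.
Equation \eqref{obs}, with $(Y^2)'=4\eta Y$ and $(B^2)'=-64\lambda^2\eta/Y^5$,
gives the following coefficients of the Poisson invariants:
\begin{equation}\label{coef}
\begin{aligned}
[\delta\lambda^n]\,\Phi&=\left[2(-1)^n\,\Pi_n\,\tau^{-5n-5}+\cdots\right]\cos z,\\
[\delta\lambda^{n+2}]\,B^2&=\left[64(-1)^n\,\Pi_n\,\tau^{-5n-13}+\cdots\right]\cos z .
\end{aligned}
\end{equation}
The dots are polynomials in $1/\tau$ of lower degree. As a check, $n=0$ gives
$\Phi=6\delta\,\tau^{-5}\cos z$, the familiar decaying mode of linear theory.

Now set $\delta=s\lambda$, and let $Q$ be $\Phi$ or $B^2$. Then $Q_n$ is a
polynomial in $s$ of degree at most $n$. By \eqref{coef}, its linear coefficient
is $\ell_n(\tau)\cos z$. For $n\ge3$, $\ell_n$ is a polynomial in $1/\tau$ of
degree at most $5n$, with a coefficient of modulus at least $(n-2)!$.

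We apply $(*)$ twice. Applied to $\ell_n$, it gives for almost every $\tau$ an
$\epsilon>0$ such that $|\ell_n(\tau)|\ge\epsilon^nn!$ for infinitely many $n$.
Fix such a $\tau$, and any $z$ with $\cos z\ne0$. Applied to $Q_n$ as a
polynomial in $s$, along these values of $n$, it gives
$\limsup_n(|Q_n|/n!)^{1/n}>0$ for almost every $s$. Fubini's theorem exchanges
the order of the quantifiers. The same argument applies to $\av{Q\cos z}$, whose
linear coefficient is $\ell_n/2$. Together with Result~\ref{r2}, this proves the
following.

\begin{result}\label{r3}
For almost every $s\in\mathbb R$, the exact Einstein--Maxwell--dust family
\eqref{sol} with $\delta=s\lambda$ has the following properties. Its covariant
and comoving series converge, and $D_\mu B^2=0$. Its Poisson invariants $Q=\Phi$
and $Q=B^2$ satisfy
\begin{equation}
0<\limsup_{n\to\infty}\left(\frac{|Q_n|}{n!}\right)^{1/n}<\infty
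\end{equation}
at almost every point, so they have zero radius of convergence there. The same
holds for $\av{Q\cos z}$ at almost every time.
\end{result}

The residual translation $c(\lambda)$ cannot restore convergence. By uniqueness
$Q$ is even in $z$, so $\av{Q\cos z}^2=\av{Qe^{iz}}\av{Qe^{-iz}}$. This power is
invariant under translations, and the square of a divergent series diverges.
Another labelling of the slices cannot help either. If the metric converged with
some labelling, the implicit function theorem would give a convergent
relabelling with $\av{\phi}=0$.

Finally, the effect is not special to this solution or to this background. For
any $a$ allowed in \S\,\ref{gauge}, choose a real $\tau_*\notin I$ and a
function $\kappa$ with $\kappa'=2a^2$, and put
\begin{equation}
k_1=-\kappa(\tau)\,d\ell^2,\qquad
k_2=\frac{2a^2\cos z}{\tau_*-\tau}\,dz^2 .
\end{equation}
The background metric plus $\varepsilon k_1+\delta k_2$ has the form
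\eqref{plane}, with $N=X_0=a$, $Y^2=a^2-\varepsilon\kappa$ and
$r=1/(\tau_*-\eta)$. Here $p=\varepsilon$, and \eqref{ode} gives Euler's series
\begin{equation}
\hat\alpha(T)=\frac1{(\tau_*-T)^2}\sum_{n\ge0}(n+1)!
\left(\frac{\varepsilon}{\tau_*-T}\right)^n .
\end{equation}
For fixed $\tau$, the map
$\varepsilon\mapsto\varepsilon/(\tau_*-T(\tau,\varepsilon))$ is analytic and
invertible near $0$, and $(Y^2)'\ne0$. By \eqref{obs},
$\partial_\delta\Phi|_{\delta=0}=\sum_nm_n(\tau)\varepsilon^n\cos z$ therefore
diverges for every $\tau$ when $\cos z\ne0$.

Now add $\lambda(s_1k_1+s_2k_2)$ to the metric of an arbitrary family, and
renormalize $u$. Then $\Phi_n$ is a polynomial in $(s_1,s_2)$ of degree at most
$n$. Its terms of degree $n$ do not involve the original perturbation, so the
coefficient of $s_1^{n-1}s_2$ is $m_{n-1}(\tau)\cos z$. We apply $(*)$ along a
sequence with $|m_{n-1}(\tau)|^{1/n}\to\infty$, and then Fubini's theorem.

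\begin{result}\label{r4}
For every family $g$ and almost every $(s_1,s_2)\in\mathbb R^2$, the potential
$\Phi$ of the metric $g+\lambda(s_1k_1+s_2k_2)$ has zero radius of convergence
at almost every point.
\end{result}

\section{Discussion}\label{disc}

The linear equivalence of \citet{HCa} extends to all orders, to all the
variables and to flows with vorticity, and it can be inverted. In the comoving
gauge it is an identity between convergent series. Complete gauge fixing at
every order does not by itself guarantee this. The comoving slices are found
from an elliptic equation at each instant, whereas the Poisson slices obey the
singular evolution equation \eqref{sing}.

In the example, the coefficient $p$ of the time derivative measures the
homogeneous anisotropy. For small $\lambda>0$ it is positive, and one may add to
any solution of \eqref{ode} a multiple of $\exp\int d\eta/p$. To first order in
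$\delta$, the exact Poisson conditions thus leave a residual freedom which no
order of the expansion in $\lambda$ detects.

Calculations at low order, such as those of the cosmic dynamo equation, are not
invalidated: by Result~\ref{r2} the Poisson conditions can be met with
exponentially small error. But the Poisson invariants cannot in general be
defined by summing their series. Growth of their high order terms also need not
reflect any physical amplification, since in Result~\ref{r3} the fluid observers
measure no gradient of magnetic energy at all.

We have treated flat periodic backgrounds on a compact time interval, and we
have not estimated the comoving radius of convergence. The inhomogeneity in
Result~\ref{r3} is a decaying mode, and Result~\ref{r4} does not impose a matter
model. We have not proved divergence for purely growing scalar modes. Nor have
we decided whether an exact Poisson gauge, defined otherwise than by its series,
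always exists.

\end{document}
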